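\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\usepackage{bm}
\newcommand{\vdW}{r_\textrm{vdW}}
\newcommand{\eq}[1]{Eq.~\eqref{#1}}
\begin{document}

\title{The Efimov Three-Body Parameter at Arbitrary Feshbach Resonance Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how the three-body parameter evolves from broad to narrow Feshbach resonances in the zero-range two-channel model with a three-body cut-off. For a large class of soft cut-offs the solution is exact, and it includes the inelasticity parameter and mixed systems. For a hyperradial hard wall we keep all non-adiabatic couplings and obtain a closed formula whose error is shown to be below $3\%$ at every width. It is the first member of a convergent sequence. For any repulsive cut-off, the threshold of the lowest trimer moves outward at least linearly in the magnitude of the effective range.
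\end{abstract}
\maketitle

\paragraph*{Introduction.}
Three particles with a large scattering length, $a$, form a geometric series of bound states whose overall scale is set by the three-body parameter \cite{efi70,braaten2006}. Near broad Feshbach resonances this scale is tied to the van der Waals length, $\vdW=\frac12(mC_6/\hbar^2)^{1/4}$, and the lowest trimer appears at $a^{(-)}\approx-9.7\,\vdW$ \cite{berninger2011,wang2012,naidon2014}. Near very narrow resonances it is fixed instead by the length $R^*$ that gives the effective range, $r_e=-2R^*$ \cite{petrov2004}.

Zero-range models have been solved at both ends. A hyperradial hard wall is solvable for $R^*=0$ \cite{fermi2023}. The narrow limit, where no cut-off is needed, was solved by Gogolin, Mora, and Egger \cite{gogolin2008} and extended to mixtures in Refs.~\cite{castin2011,endo2016}. In between, the cut-off competes with $R^*$, and to our knowledge this regime has only been treated numerically.

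S{\o}rensen {\it et al.} \cite{sorensen2012} combined a two-channel contact interaction with a wall at hyperradius $\rho_c$ and kept one adiabatic potential. They found a non-monotonic threshold and concluded that the effective range reduces $|a^{(-)}|$. Finite-range two-channel models give an increase \cite{schmidt2012,langmack2018,kraats2023}.

Here we solve the crossover analytically. For soft cut-offs the three-body parameter is an exact geometric mean, \eq{mean}. For the hard wall of Ref.~\cite{sorensen2012} it is enclosed by two explicit expressions that differ by $5.4\%$, \eq{wall}, and the gap can be made arbitrarily small. Neither result uses the adiabatic approximation.

\paragraph*{Method.}
We consider three identical bosons of mass $m$ with zero total angular momentum. Each pair couples to a point-like closed-channel molecule. There is no background scattering, so that $k\cot\delta=-1/a-R^*k^2$ \cite{petrov2004,gogolin2008}. We use the pair distance $r=|\bm r_i-\bm r_j|$ and the scaled distance to the third atom, $y=\frac{2}{\sqrt3}|\bm r_k-(\bm r_i+\bm r_j)/2|$. The hyperradius of Ref.~\cite{sorensen2012} obeys $2\rho^2=r^2+y^2$, and $\tan\alpha=r/y$.

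The wave function is a sum of three Faddeev components, $\chi(r,y)/(ry)$. At zero energy $\chi$ is harmonic and vanishes at $y=0$. It is therefore a superposition of the modes
\begin{equation}
(\sqrt2\rho)^{is}\,\frac{\sinh[s(\pi/2-\alpha)]}{\sinh(\pi s/2)},
\label{modes}
\end{equation}
and is determined by the closed-channel amplitude, $u(y)=\chi(0,y)$. When $r\to0$ the other two components have $\alpha=\pi/3$. This gives $y\Psi\to u/r-L(\hat s)u/y$, where $\hat s=-i\partial_x$, $x=\ln y$, and
\begin{equation}
L(s)=s\coth\frac{\pi s}{2}-\frac{8}{\sqrt3}\frac{\sinh(\pi s/6)}{\sinh(\pi s/2)}.
\label{L}
\end{equation}
The real zeros of $L$ are $\pm s_0$, with $s_0=1.00624$. The contact condition $\Psi\propto1/r+k\cot\delta$, with $k^2\to\partial_y^2$, now becomes
\begin{equation}
L(\hat s)u+y\Big(-R^*\frac{d^2}{dy^2}+\frac{b}{y^2}-\frac1a\Big)u=0.
\label{main}
\end{equation}
This equation contains all hyperspherical channels.

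The length $b$ in \eq{main} introduces a soft cut-off, namely a repulsion $\hbar^2b/(mR^*y^2)$ between the molecule and the third atom. It leaves the two-body problem unchanged. Like the effective range term, it falls off one power faster than the Efimov attraction. The idea of letting $1/a$ depend on the third particle goes back to Minlos and Faddeev, whose term is proportional to $1/y$ (see Ref.~\cite{figari2020}).

The two short-distance terms of \eq{main} combine into
\begin{equation}
e^{-x/2}\big(\hat s^2+\tfrac14\big)D(\hat s)\,e^{-x/2},\quad D(s)=R^*+b\beta(s),
\label{D}
\end{equation}
with $\beta=1/(s^2+\frac14)$. More generally, we call a cut-off soft if it has this form with $\beta$ even, positive, smooth with bounded derivative, and $O(s^{-2})$ at large $s$. The alternative is a hard wall, for which $b=0$ and $\Psi=0$ at $\rho\le\rho_c$.

For $|a|=\infty$ and large $y$ the solution is $u\to\sin[s_0\ln(y/y_0)]$. The length $y_0$ is defined up to powers of $e^{\pi/s_0}$, and we follow one branch continuously. Matching to the bound-state function $K_{is_0}(\kappa y)$ gives the trimer wave number $\kappa_*$ through $\kappa_*y_0=2e^{[\arg\Gamma(1+is_0)-\pi]/s_0}$. The threshold of trimer number $j$ approaches $-Ae^{j\pi/s_0}$ at large $j$, with $A\kappa_*=1.50763$ \cite{gogolin2008}. We use
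\begin{equation}
A=23.07\,y_0
\label{A}
\end{equation}
as the three-body parameter, and denote its value at $R^*=0$ by $A_B$. Without a cut-off, the result $\kappa_*R^*=2.6531\,e^{-\pi/s_0}$ of Ref.~\cite{gogolin2008} gives $A=A_N\equiv12.896\,R^*$.

\paragraph*{Results.}
For every soft cut-off and every width we find
\begin{equation}
A=12.896\,\exp\big\langle\ln[R^*+b\beta(s)]\big\rangle,
\label{mean}
\end{equation}
where the average is over real $s$ with the probability density
\begin{equation}
w(s)=\frac{1}{2s_0}\,\frac{\sinh2\pi s_0}{\cosh2\pi s+\cosh2\pi s_0}.
\label{w}
\end{equation}
This is our first main result. In Appendix~\ref{appa} we derive it by constructing a transformation that commutes with $L(\hat s)$ and removes the cut-off. For the $b/y^2$ repulsion the average can be done explicitly,
\begin{equation}
\frac{A}{A_N}=\left[\frac{\Gamma(\mu+\frac12+is_0)\,\Gamma(1-is_0)}{\Gamma(\mu+\frac12-is_0)\,\Gamma(1+is_0)}\right]^{1/(is_0)},
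\label{gamma}
\end{equation}
where $\mu=\sqrt{1/4+b/R^*}$ and the power is continued from $b=0$. The limiting forms are listed in Tab.~\ref{tab1}.

A geometric mean is concave and homogeneous, and hence superadditive. For $b>0$, \eq{mean} is thus an increasing and concave function of $R^*$ that satisfies
\begin{equation}
A\ge A_B+A_N .
\label{add}
\end{equation}
The ratio of the two sides tends to one in both limits.

For the hard wall the result is expressed through Meijer $G$ functions \cite{dlmf} with upper parameters $(1+is_0,1-is_0)$ and lower parameters $(0,1,2,-2)$. Define
\begin{align}
v_1(z)&=\frac{\Gamma(3+is_0)\Gamma(1-2is_0)}{\Gamma(-is_0)\Gamma(1-is_0)\Gamma(2-is_0)}\,G^{3,1}_{2,4}(z),\nonumber\\
v_2(z)&=G^{4,0}_{2,4}(z),\nonumber\\
\Delta(z)&=v_1\,\theta^2v_2-v_2\,\theta^2v_1,\qquad\theta=z\frac{d}{dz}.
\label{Delta}
\end{align}
We also need the constants $c=L'(s_0)/(2s_0)=0.73625$ and $C=(s_0^2+4)c=3.6905$. Our second main result is that, for all $R^*$ and $\rho_c$,
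\begin{equation}
\begin{gathered}
Y\le y_0\le1.054\,Y,\\
Y=\frac{R^*}{C}\exp\Big[\frac{1}{s_0}\arg\Delta\Big(\frac{\sqrt2\,C\rho_c}{R^*}\Big)\Big].
\end{gathered}
\label{wall}
\end{equation}
The phase is continued from $\arg\Delta\simeq s_0\ln z$ at large $z$. The estimate $y_0=1.026\,Y$ is therefore never in error by more than $2.7\%$.

The derivation in Appendix~\ref{appb} makes no use of the narrow-resonance solution, which thus provides a test. For $\rho_c\to0$, \eq{wall} gives $12.54\le A/R^*\le13.22$, and the exact value is $12.896$. The same derivation yields the elementary bounds
\begin{equation}
A_B+10.92\,R^*\le A\le A_B+18.78\,R^*,
\label{linear}
\end{equation}
with $A_B=32.63\,\rho_c$. The upper slope is attained as $R^*\to0$.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline\noalign{\smallskip}
Cut-off & Broad resonance & Narrow resonance\\
\hline\noalign{\smallskip}
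$b/y^2$ & $23.46\,b+15.74\,R^*$ & $12.90\,R^*+27.67\,b$\\
Wall, exact & $32.63\,\rho_c+18.77\,R^*$ & $12.90\,R^*$\\
Wall, $y_0=Y$ & $32.63\,\rho_c+18.77\,R^*$ & $12.54\,R^*$\\
\noalign{\smallskip}\hline
\end{tabular}
\caption{Leading terms of the three-body parameter $A$. The first row uses $\langle1/\beta\rangle=(1+s_0^2)/3$ and $s_0\langle\beta\rangle=\pi\coth\pi s_0-1/s_0$.}
\label{tab1}
\end{table}

\paragraph*{Threshold of the lowest trimer.}
The lowest trimer does not follow the geometric series exactly. Without a cut-off its threshold is known numerically, $|a^{(-)}|=a_N\equiv10.90\,R^*$ \cite{naidon2017}. Let $a_B$ be the value of $|a^{(-)}|$ at $R^*=0$ with the cut-off in place.

For $a<0$ a trimer exists precisely when the quadratic form of \eq{main},
\begin{equation}
Q=Q_0+Q_1+Q_2/|a|,
\end{equation}
takes a negative value. Here $Q_0=\int uL(\hat s)u\,dx$, $Q_1$ is the expectation value of \eq{D}, and $Q_2=\int e^xu^2dx$. A shift of $u$ by $d$ along the $x$ axis leaves $Q_0$ unchanged and multiplies $Q_1$ and $Q_2$ by $e^{-d}$ and $e^{d}$. Minimizing over $d$ gives
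\begin{equation}
|a^{(-)}|=\inf_{u:\,Q_0<0}\frac{4Q_1Q_2}{Q_0^2}.
\end{equation}
The quotient is linear in $(R^*,b)$. For any soft cut-off, $|a^{(-)}|$ is therefore concave in $R^*$, and
\begin{equation}
|a^{(-)}|\ge a_B+a_N .
\label{lowsoft}
\end{equation}

A weaker bound holds for an arbitrary cut-off that adds a non-negative form $W$, independent of $R^*$, to $Q_0$. This includes the wall. With $P=\int(du/dy)^2dy$, the definitions of $a_B$ and $a_N$ imply that both
\begin{equation*}
Q_0+W+\frac{Q_2}{a_B}\quad\text{and}\quad Q_0+W+\frac{R^*P}{p}+\frac{p\,Q_2}{a_N}
\end{equation*}
are non-negative for $0<p\le1$. Adding them with weights $1-p$ and $p$ shows that $1/|a^{(-)}|\le(1-p)/a_B+p^2/a_N$. The choice $p=\min[1,a_N/(2a_B)]$ leads to
\begin{equation}
|a^{(-)}|\ge a_B+a_N/4 .
\label{lowgen}
\end{equation}

The effective range by itself thus cannot produce the reduction of $|a^{(-)}|$ reported in Ref.~\cite{sorensen2012}. That reduction must originate in the other ingredients of the calculation, which are a background scattering length, a different description of the closed channel, and the adiabatic approximation.

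\paragraph*{Losses and mixed systems.}
Decay into deep dimers can be modeled by $\mathrm{Im}\,b<0$. Equations \eqref{mean} and \eqref{gamma} remain valid, and $A$ becomes complex. Its modulus locates the loss resonances, while its phase gives the inelasticity parameter \cite{braaten2006},
\begin{equation}
\eta_*=s_0\big\langle|\arg(R^*+b\beta)|\big\rangle .
\label{eta}
\end{equation}
This decreases monotonically from the broad value $\eta_B=s_0|\arg b|$. For the $b/y^2$ cut-off it approaches $2.159\,|\mathrm{Im}\,b|/R^*$, in line with the $1/|r_e|$ suppression found for narrow resonances in Ref.~\cite{wang2011}. Expanding \eq{eta} to first order in $\arg b$ gives
\begin{equation}
\frac{\eta_*}{\eta_B}=1-\frac{\partial\ln|A|}{\partial\ln R^*},
\end{equation}
which relates widths to positions independently of $\beta$.

Non-monotonic behavior is possible, but only with very strong loss. For $\mathrm{Re}\,b\ge0$ every factor $|R^*+b\beta|$ in the mean increases with $R^*$. For $\mathrm{Re}\,b<0$ and the $b/y^2$ cut-off, the initial slope of $\ln|A|$ is $\langle1/\beta\rangle\,\mathrm{Re}(1/b)<0$. In this model $|A|$ is thus non-monotonic if and only if $\eta_B>\pi s_0/2$.

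The derivation of \eq{mean} uses only that $L$ is a function of $\hat s$ with zeros at $\pm s_0$. By scale invariance, this also holds for two identical bosons or fermions that interact only with a third atom, in any partial wave $l$ with an Efimov effect. The factor $\hat s^2+\frac14$ in \eq{D} is then replaced by $\hat s^2+(l+\frac12)^2$, and $A/A_N=\exp\langle\ln(1+b\beta/R^*)\rangle$ as before. In \eq{gamma} one substitutes $\mu^2=(l+\frac12)^2+b/R^*$ and $\Gamma(1\pm is_0)\to\Gamma(l+1\pm is_0)$. The masses and the statistics enter only through $s_0$ and through $A_N$, which is fixed by Refs.~\cite{castin2011,endo2016}.

\paragraph*{Connection to two-body physics.}
In Ref.~\cite{sorensen2012} the wall is identified with the core of an atomic potential holding $n$ bound states, so that $\rho_c\propto(n+7/8)^{-1/2}$. Inserting this in \eq{wall} gives the dependence on both $n$ and the width. According to \eq{linear}, the resulting decrease of $A$ with $n$ levels off once $\rho_c$ falls below $R^*$.

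Calculations with deep potentials \cite{wang2012} suggest fixing the cut-off by $a_B=9.7\,\vdW$ instead. With the resonance strength $s_\textrm{res}=0.956\,\vdW/R^*$, \eq{lowsoft} becomes
\begin{equation}
|a^{(-)}|/\vdW\ge9.7+10.4/s_\textrm{res}.
\end{equation}
For $^{39}$K with $s_\textrm{res}=2.57$ the right-hand side is $13.7$, and the measured value is $14.05(17)$ \cite{chapurin2019}.

This closeness may be partly accidental. Our models omit background scattering and the positive effective range of the van der Waals tail, and the bounds are not claimed for real atoms. The finite-range model of Ref.~\cite{langmack2018} gives about $12$ for the same resonance \cite{chapurin2019}. In $^7$Li, $|a^{(-)}|$ lies below the broad value, which \eq{lowgen} excludes for any repulsive cut-off calibrated in this way. That case has been attributed to three-body spin exchange \cite{kraats2024}.

\paragraph*{Conclusions.}
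We have extended the analytical theory of the three-body parameter from the broad and narrow limits to all resonance widths. Soft cut-offs are solved exactly, with losses and for any mass ratio that supports Efimov states. The hard wall is solved with a controlled error that can be made arbitrarily small. In both cases the strength of the cut-off remains an input, and an analytical derivation of it from the van der Waals potential is still missing.

\appendix

\section{Exact solution for soft cut-offs}\label{appa}
For $|a|=\infty$ the equation to be solved is $H_Du=0$, where $H_D$ is the sum of $L(\hat s)$ and \eq{D}. We take $R^*>0$ and obtain the broad case as a limit. We allow complex $b$ away from the negative axis. Define
\begin{equation}
\Theta(s)=\frac14\int_{-\infty}^{\infty}\!dt\,\ln D(t)\sum_\pm\tanh\pi(s\pm t).
\end{equation}
This function is odd and analytic for $|\mathrm{Im}\,s|<\frac12$. On the edges of the strip, $\tanh\pi(t\pm\frac i2\mp i0)=\mathcal P\coth\pi t\pm i\delta(t)$, so that $\Theta(s+\frac i2)-\Theta(s-\frac i2)=i\ln D(s)$. Hence $U=e^{-i\Theta}$ obeys
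\begin{equation}
U(s+\tfrac i2)=D(s)\,U(s-\tfrac i2).
\label{diff}
\end{equation}
We now use the rule $e^{-x/2}F(\hat s)=F(\hat s-\frac i2)e^{-x/2}$ twice. With $B=\hat s^2+\frac14$,
\begin{align}
e^{-x/2}BD\,e^{-x/2}U(\hat s)&=e^{-x/2}B\,U(\hat s+\tfrac i2)\,e^{-x/2}\nonumber\\
&=U(\hat s)\,e^{-x/2}B\,e^{-x/2}.
\end{align}
Since $U(\hat s)$ commutes with $L(\hat s)$, we have
\begin{equation}
H_D\,U(\hat s)=U(\hat s)\,H_1,
\end{equation}
where $H_1$ is the operator without cut-off and with $R^*=1$.

The term $\ln R^*$ in $\ln D$ contributes $s\ln R^*$ to $\Theta$, which is a translation in $x$. The remainder of $\ln D$ is smooth and integrable, and its contribution is bounded in the closed strip. Thus $U(\hat s)$ and its inverse are bounded on the spaces $e^{\gamma x}L^2$ with $|\gamma|\le\frac12$. In particular they preserve the condition of finite energy at short distance, $e^{-x/2}\partial_xu\in L^2$. The physical solution is therefore $u=U(\hat s)u_1$, with $u_1$ the solution of Ref.~\cite{gogolin2008}.

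The behavior at large $x$ comes from the poles at $\pm s_0$ of the Fourier transform of $u_1$. Their residues are multiplied by $e^{\mp i\Theta(s_0)}$, so $y_0$ is multiplied by $e^{\Theta(s_0)/s_0}$. Finally, $\sum_\pm\tanh\pi(s_0\pm t)=4s_0w(t)$ gives $\Theta(s_0)/s_0=\langle\ln D\rangle$, which is \eq{mean}.

For the $b/y^2$ cut-off, $D=R^*(s^2+\mu^2)/(s^2+\frac14)$, and \eq{diff} is solved by
\begin{equation}
U(s)=(R^*)^{-is}\,\frac{\Gamma(\mu+\frac12-is)\,\Gamma(1+is)}{\Gamma(\mu+\frac12+is)\,\Gamma(1-is)}.
\end{equation}
The ratio of this expression to $e^{-i\Theta}$ is bounded and analytic in the strip, has period $i$, and equals one at $s=0$. The two functions are therefore identical, and \eq{gamma} follows. Ratios of this kind are known as wave operators of the inverse-square potential \cite{bruneau2011}. Related difference equations underlie Refs.~\cite{gogolin2008,castin2011,endo2016}.

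\section{Solution for the hyperradial wall}\label{appb}
\paragraph*{Reflection in the wall.}
Put $y_c=\sqrt2\rho_c$ and $x=\ln(y/y_c)$. The hyperradius is common to the three Faddeev components. The wall is thus imposed exactly by replacing $(\sqrt2\rho)^{is}$ in \eq{modes} with $\sin[s\ln(\rho/\rho_c)]$. Equation \eqref{main} with $b=0$ then holds for $x>0$, with $u(0)=0$ and with $L(\hat s)$ acting on the odd extension of $u$. For $|a|=\infty$ its quadratic form is
\begin{equation}
Q=\int_0^\infty\!dx\,\Big[uL(\hat s)u+\frac{R^*}{y_c}e^{-x}u'^2\Big],
\label{Qwall}
\end{equation}
where a prime denotes $\partial_x$.

The partial fractions of the two terms in \eq{L} give
\begin{equation}
\begin{gathered}
L(s)=L(0)+\frac4\pi\sum_{k\ge1}\frac{\gamma_k\,s^2}{s^2+4k^2},\\
\gamma_k=1+\frac{4\sin(2\pi k/3)}{\sqrt3\,k}.
\end{gathered}
\end{equation}
The essential point is that no $\gamma_k$ is negative. Indeed $\gamma_1=3$, $\gamma_2=0$, and $\gamma_k\ge1-2/k$. Subtracting $L(s_0)=0$, we obtain $L=(s^2-s_0^2)h(s)$ with
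\begin{equation}
h(s)=\frac4\pi\sum_{k\ge1}\frac{4k^2\gamma_k}{(s_0^2+4k^2)(s^2+4k^2)}.
\label{h}
\end{equation}
We have $h(s_0)=c$. The values $L(0)=2/\pi-8/(3\sqrt3)$ and $L(i)=-4/\sqrt3$ give $h(0)=0.89182$ and $h(i)=1.14752$.

\paragraph*{Comparison of two problems.}
Consider a variation of $Q$ that keeps $s_0$ and $c$ fixed. Multiply the varied equation by $u$ and the original one by $\delta u$, subtract, and integrate. The terms with $\delta u$ reduce to the Wronskian $c(u\,\delta u'-u'\delta u)$ at infinity. For unit asymptotic amplitude this gives
\begin{equation}
c\,s_0^2\,\delta\ln y_0=(\delta Q)[u].
\label{wronski}
\end{equation}
Integrating along the straight line between two forms shows that the larger form has the larger $y_0$.

Let $y_0[h;R^*]$ denote the result for a general function $h$ in \eq{Qwall}. Take two such functions with $h_1(s_0)=h_2(s_0)=c$, and suppose that
\begin{equation}
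M(s)\equiv\sqrt{\frac{h_1(s)}{h_2(s)}}=\int_{\kappa\ge2}\frac{d\nu(\kappa)}{s^2+\kappa^2},\quad d\nu\ge0 .
\label{M}
\end{equation}
We claim that, with $\lambda=M(0)M(i)$,
\begin{equation}
y_0[h_1;R^*]\le y_0[h_2;R^*]\le y_0[h_1;\lambda R^*].
\label{compare}
\end{equation}

Since $M$ decreases with $s^2$ and $M(s_0)=1$, the difference $(s^2-s_0^2)(h_2-h_1)$ is non-negative. It has double zeros at $\pm s_0$, so its expectation value in \eq{wronski} is finite. This proves the first inequality.

For the second, substitute $u=M(\hat s)g$ in the problem with $h_2$. The function $g$ is odd and has the same $y_0$ as $u$, and the first term of \eq{Qwall} turns into that of $h_1$. By \eq{M}, $M(\hat s)$ is a convolution with the positive even kernel $K(x)=\int d\nu\,e^{-\kappa|x|}/(2\kappa)$. The Cauchy--Schwarz inequality gives
\begin{equation}
u'^2\le M(0)\,K*g'^2 .
\end{equation}
Furthermore, $K*e^{\pm x}=M(i)e^{\pm x}$ and $e^{-|x|}=\min(e^x,e^{-x})$, so that $K*e^{-|x|}\le M(i)e^{-|x|}$. These are the two steps of the Schur test, and together they yield
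\begin{equation}
\int e^{-|x|}u'^2dx\le\lambda\int e^{-|x|}g'^2dx .
\end{equation}
The transformed form is thus no larger than the one with $h_1$ and $\lambda R^*$, which completes the proof of \eq{compare}.

To verify \eq{M} we use the Stieltjes representation \cite{schilling2012}. It applies to any function of $s^2$ that is analytic off $(-\infty,-4]$, is positive for $s^2>-4$, vanishes at $+\infty$, and maps the upper half-plane into the lower one. These properties survive taking the square root. By \eq{h} they hold for $h/c$. They also hold for $C/[(s^2+4)h]$, because $(s^2+4)h$ is a positive combination of the functions $(s^2+4)/(s^2+4k^2)$, whose imaginary parts are non-negative in the upper half-plane, and it grows like $|s|$.

\paragraph*{Closed formula.}
Choose $h_1=C/(s^2+4)$ and $h_2=h$, for which
\begin{equation}
\lambda=\frac{C}{\sqrt{12\,h(0)h(i)}}=1.0531 .
\end{equation}
Write $Y=y_0[h_1;R^*]$. The exact $y_0(\rho_c,R^*)$ is homogeneous of degree one and increases with $\rho_c$. Equation \eqref{compare} therefore gives
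\begin{equation}
Y\le y_0(\rho_c,R^*)\le\lambda\,y_0(\rho_c,R^*/\lambda)\le\lambda Y .
\end{equation}

It remains to calculate $Y$. With $z=Cy/R^*$ and $u=(4-\theta^2)v$, the problem defined by $h_1$ is
\begin{equation}
z(\theta^2+s_0^2)v=\theta(\theta-1)(\theta^2-4)v,
\label{meijer}
\end{equation}
with $v=\theta^2v=0$ at the wall. This is Meijer's equation \cite{dlmf}. Three independent solutions stay bounded at large $z$. They are $v_1\simeq z^{is_0}$, its complex conjugate, and the real, exponentially decaying $v_2$. A combination $\mathrm{Im}(c_1v_1)+c_2v_2$ meets both wall conditions when $\mathrm{Im}(c_1\Delta)=0$. It then behaves as $\sin(s_0\ln z-\arg\Delta)$, which proves \eq{wall}.

For $\rho_c\to0$ the regular solution of \eq{meijer} is the Mellin--Barnes integral of
\begin{equation*}
\frac{\Gamma(1-t)\Gamma(2-t)\Gamma(t-is_0)\Gamma(t+is_0)}{\Gamma(1+t)\Gamma(3+t)}\,z^t .
\end{equation*}
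Its residues at $t=\pm is_0$ give $Y=0.5435\,R^*$, the value used in Tab.~\ref{tab1}.

The construction can be refined. By \eq{h}, the poles $s^2=-\kappa_j^2$ and the zeros $s^2=-\sigma_j^2$ of $h$ interlace, $2=\kappa_0<\sigma_1<\kappa_1<\dots$, and $h$ equals the corresponding infinite product \cite{levin1964}. Let $h_1$ contain the factors with $j\le J$, normalized at $s_0$. The remaining factors still interlace, so \eq{M} holds, and $\lambda\to1$ as $J\to\infty$. The left and right sides of \eq{meijer} acquire the factors $\prod_{j=1}^J(\theta^2-\sigma_j^2)$ and $\prod_{j=1}^J(\theta^2-\kappa_j^2)$, so the equation remains of Meijer type. The function $\Delta$ becomes $\det(\theta^{2k}v_i)$, $k=0,\dots,J+1$, formed from $v_1$ and the $J+1$ decaying solutions.

\paragraph*{Linear bounds.}
Now choose $h_1=h$ and $h_2=c$. The problem defined by $h_2$ is
\begin{equation}
\frac{d}{dy}\Big[(y+T)\frac{du}{dy}\Big]+\frac{s_0^2}{y}u=0,\quad u(y_c)=0,
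\end{equation}
with $T=R^*/c$. Denote its $y_0$ by $Z(T)$. Equation \eqref{compare} then reads
\begin{equation}
Z\big(R^*/\sqrt{h(0)h(i)}\,\big)\le y_0\le Z(R^*/c).
\label{Z}
\end{equation}
The Pr\"ufer angle, defined by $(y+T)\,du/dy=s_0u\cot\phi$ with $\phi=0$ at the wall, satisfies
\begin{equation}
s_0\frac{dy}{d\phi}=y+\frac{Ty\cos^2\phi}{y+T\sin^2\phi}.
\end{equation}
Since $Z$ is the limit of $ye^{-\phi/s_0}$, we obtain
\begin{equation}
Z-y_c=\frac{T}{s_0}\int_0^\infty\!d\phi\,e^{-\phi/s_0}\frac{y\cos^2\phi}{y+T\sin^2\phi}.
\end{equation}
Trajectories $y(\phi)$ do not cross, so the right-hand side increases with $y_c$. For $y_c\to\infty$ it tends to $T(1+2s_0^2)/(1+4s_0^2)=0.5990\,T$.

For $y_c\to0$ the solution is $u=y\,{}_2F_1(1+is_0,1-is_0;2;-y/T)$. Its large-$y$ form gives
\begin{equation}
\ln\frac ZT=\frac{2\arg\Gamma(1+is_0)-\arg\Gamma(1+2is_0)}{s_0},
\end{equation}
that is $Z=0.4790\,T$. Higher branches exceed the limit just found, and lower ones would require a node at $y<T/2$, where the hypergeometric series is positive. Hence $0.4790\,T\le Z-y_c\le0.5990\,T$. Together with Eqs.~\eqref{Z} and \eqref{A}, this proves \eq{linear}. Finally, \eq{wronski} with $u=\sin s_0x$ shows that the exact slope at $R^*=0$ is $dy_0/dR^*=0.5990/c$, which is that of the upper bound.

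\end{document}
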